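\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Pro}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{remark}
\newtheorem{Exa}[Teo]{Example}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Monomial trapezoids and equimultiple linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ro\'e's theorem that $n\ge 4e^2$
general points of multiplicity $e$ define a regular system of plane curves in
every degree and every characteristic. It uses one degeneration to a space of
monomials and a count of zeros of polynomials in one variable.
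\end{abstract}

\section{Introduction}

Let $\cL_d(e^n)$ be the linear system of plane curves of degree $d$ that have
multiplicity at least $e$ at each of $n$ general points. Counting conditions
bounds its dimension from below by
\begin{equation}\label{eq:vdim}
  \frac{d(d+3)}{2}-n\,\frac{e(e+1)}{2},
\end{equation}
and one says that the system is \emph{regular} when it attains this bound or
is empty. The conjectures of Segre \cite{Seg61}, Harbourne \cite{Har86},
Gimigliano \cite{Gim87} and Hirschowitz \cite{Hir89} predict regularity
whenever $n\ge 9$. Our purpose is to give an elementary proof of the following
result of J.~Ro\'e \cite{Roe06}, \cite{Roe14}.

\begin{Teo}\label{thm:main}
If $e\ge 1$ and $n\ge 4e^2$, then $\cL_d(e^n)$ is regular for every $d$.
\end{Teo}

Regularity for $n$ very large with respect to $e$ had been shown earlier by
J.~Alexander and A.~Hirschowitz \cite{AH00}, and in characteristic zero
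M.~Dumnicki \cite{Dum07} settled all cases with $e\le 42$. The weaker
conjecture of Nagata \cite{Nag59} has recently been proved by OpenAI
\cite{Ope26} (see \cite{Tev26} for an exposition, and \cite{Ito26} for
arbitrary characteristic). It gives emptiness for $n\ge 10$ and
$d\le e\sqrt n$, whereas \eqref{eq:vdim} changes sign near
$d=\sqrt{ne(e+1)}-3/2$. So it does not contain theorem \ref{thm:main}, and we
make no use of it.

The only previous proof of theorem \ref{thm:main} that we know of is Ro\'e's.
It makes the points infinitely near and follows them through a chain of
specializations whose length grows with $n$. At each step the limit system is
controlled by an extension of the differential Horace method of \cite{AH00}
and \cite{Eva07}, and one has to show that certain obstructions vanish. The
proof below needs neither infinitely near points nor the differential Horace
method. The only general fact it relies on is the semicontinuity of the rank
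of a matrix.

\medskip

Throughout, the base field $k$ is algebraically closed, of any characteristic.

\subsection{Reduction to a trapezoid}

We impose just one of the $n$ points, and expand the resulting polynomials in
powers of the equation $z$ of an auxiliary curve of degree $r$. Their initial
monomials $x^iz^j$ fill a staircase. When $r$ is close to $d/(e+1)$ this
staircase is a trapezoid with $e+1$ stairs, whose lengths decrease by $r^2$ at
each step, except that the top stair may be too short. On such a trapezoid,
$r^2$ points together with any \emph{even} number of further points can be
placed on the lines $z=0$ and $z=\infty$ without losing rank. The outcome is
the following.

\begin{Teo}\label{thm:window}
Let $d,e,r$ be positive integers such that
\begin{equation}\label{eq:window}
 (r-1)(e+1)\le d+1<(r+1)(e+1)\qquad\text{and}\qquad d+1\ge (r+1)e.
\end{equation}
Then $\cL_d(e^n)$ is regular for every $n>r^2$ such that $n-r$ is odd.
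\end{Teo}

The point imposed at the start serves to shorten the top of the staircase. It
makes the range \eqref{eq:window} so wide that every large $d$ admits two
consecutive values of $r$, one for each parity of $n$, and this gives theorem
\ref{thm:main}.

Theorem \ref{thm:window} also yields \'Evain's theorem on squares \cite{Eva07}
(see also \cite{CM06}), without the assumption of characteristic zero made in
\cite{Eva07} and \cite{Roe06}.

\begin{Teo}\label{thm:squares}
If $n$ is a square, then $\cL_d(e^n)$ is regular for all $d$ and $e$.
\end{Teo}

We do not reprove the other results of \cite{Roe06}, namely its general
theorem on limit linear systems and its statement for infinitely near points.

\subsection*{Acknowledgements}

Several ingredients are borrowed. Putting $r^2$ points on a curve of degree
$r$ is Nagata's idea \cite{Nag59}. Moving an interpolation problem to a ruled
surface is the method of Ciliberto and Miranda \cite{CM98}, and diagrams of
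monomials are used systematically by Dumnicki \cite{Dum07}. Lemma
\ref{lem:initial} is the standard comparison with initial monomials, as in
A.~Ito's \cite[Proposition 5.7]{Ito13}; its use along a curve and a point is
also the first step in the recent work on Seshadri constants presented in
\cite[\S3]{Ito26}. The induction in lemma \ref{lem:curve} imitates, in one
variable, the specializations of increasing contact of \cite{Roe06}.
Proposition \ref{pro:trapezoid} is an instance of the ordinary Horace method
\cite{Hir85}.

\section{Monomial approach to equimultiple systems}

Section \ref{sec:initial} fixes the notation and recalls the passage to
initial monomials. In section \ref{sec:staircase} we find the initial
monomials of the curves with one multiple point. Section \ref{sec:trapezoid}
solves the interpolation problem on trapezoids and proves theorem
\ref{thm:window}.

\subsection{Initial monomials}\label{sec:initial}

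Fix $e\ge1$. For every integer $a$, write
\[
 a_+=\max\{a,0\},\qquad P(a)=\frac{(a+1)(a+2)}2,\qquad
 \eps=P(e-1)=\frac{e(e+1)}2,
\]
and let $k[x]_{<a}$ be the space of polynomials of degree less than $a$.

Let $V$ be a finite-dimensional space of sections of a line bundle on a smooth
irreducible surface. The sections in $V$ with multiplicity at least $e$ at $n$
given points form the kernel of a matrix of Taylor coefficients with $n\eps$
rows. Denote by $h(V,n)$ the dimension of this kernel for general points. It
can be computed on any dense open subset of the surface, and by semicontinuity
every particular position of the points gives an upper bound for it. We have
\[
 h(V,n)\ge(\dim V-n\eps)_+ ,
\]
and we call $(V,n)$ \emph{regular} if equality holds. When $V$ consists of all
polynomials in $k[x,y]$ of degree at most $d$, this means that $\cL_d(e^n)$ is
regular.

\begin{Lem}\label{lem:initial}
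Let $R=k[x,z]_{(x,z)}$, let $E\subset\mathbb Z_{\ge0}^2$ be finite, and let
$V\subset R$ have a basis
\[
 f_{ij}=z^j\,(x^i+x^{i+1}F_{ij}+zG_{ij}),\qquad (i,j)\in E,
\]
with $F_{ij},G_{ij}\in R$. If $M$ is the span of the monomials $x^iz^j$,
$(i,j)\in E$, then $h(V,n)\le h(M,n)$ for all $n$.
\end{Lem}

\begin{proof}
Take an integer $\omega$ greater than all the exponents $i$. The functions
\[
 t^{-i-\omega j}f_{ij}(tx,t^\omega z)=
 z^j\bigl(x^i+t\,x^{i+1}F_{ij}(tx,t^\omega z)
 +t^{\omega-i}z\,G_{ij}(tx,t^\omega z)\bigr)
\]
are defined on a neighbourhood of the plane $t=0$ in $\A^3$, and on that plane
they equal $x^iz^j$. Fix $n$ points $(\xi,\zeta)$ that are general for $M$,
and form the matrix of Taylor coefficients in $x,z$, of order less than $e$,
of these functions at these points. Its kernel has dimension $h(M,n)$ for
$t=0$, hence at most $h(M,n)$ for general $t$. For such $t\ne0$ it is, up to
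scaling rows and columns, the matrix of $V$ at the points
$(t\xi,t^\omega\zeta)$.
\end{proof}

\subsection{The staircase along a curve of degree $r$}\label{sec:staircase}

Fix $r\ge1$ and put $\delta=1+x^r$. The auxiliary curve will be
$\gamma(x)y=\delta(x)$, for a general $\gamma\in k[x]_{<r}$. The next lemma
ensures, in every characteristic, that the orders of vanishing along this
curve at $x=0$ have no gaps.

\begin{Lem}\label{lem:curve}
Let $1\le b_0\le\dots\le b_m\le r$ be integers with sum $N$. For general
$\gamma\in k[x]_{<r}$, the space
\[
 W=\sum_{\alpha=0}^m\gamma^\alpha\,\delta^{m-\alpha}\,k[x]_{<b_\alpha}
\]
maps onto $k[x]/(x^N)$.
\end{Lem}

\begin{proof}
Surjectivity is an open condition on $\gamma$. We show by induction on $m$
that it holds for some $\gamma$ divisible by $x^{\min\{b_0,r-1\}}$. For $m=0$
every $\gamma$ will do.

If $b_0=r$, then all $b_\alpha$ equal $r$, and we take $\gamma=x^{r-1}$. In a
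nontrivial relation $\sum\gamma^\alpha\delta^{m-\alpha}f_\alpha=0$, the last
nonzero $f_\alpha$ is divisible by $\delta$, and so has degree at least $r$.
Hence the sum defining $W$ is direct and $\dim W=N$. Since
$W\subset k[x]_{<N}$, these two spaces are equal.

If $b_0<r$, write $W=\delta^mk[x]_{<b_0}+\gamma W'$, where $W'$ is the space
attached to $b_1,\dots,b_m$. By induction, $W'$ maps onto $k[x]/(x^{N-b_0})$
for some $\gamma\in x^{b_0}k[x]_{<r-b_0}$, hence for a general one, which has
order exactly $b_0$ at $0$. Then $\gamma W'$ maps onto $(x^{b_0})/(x^N)$,
while $\delta^mk[x]_{<b_0}$ maps onto $k[x]/(x^{b_0})$.
\end{proof}

For every integer $a$, let
\[
 I_a=\langle\, x^iy^j \mid i+j\le a,\ i\le a-e\,\rangle\subset k[x,y].
\]
These are the equations of the curves of degree $a$ with multiplicity at least
$e$ at the point at infinity of the $x$-axis. Thus
\begin{equation}\label{eq:dimI}
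 I_a=0\ \text{ for }a\le e-1,\qquad
 \dim I_a=P(a)-\eps\ \text{ for }a\ge e-1 .
\end{equation}

\begin{Pro}\label{pro:staircase}
Put $\ell_j=\dim I_{d-jr}-\dim I_{d-(j+1)r}$ and
$M=\bigoplus_{j\ge0}k[x]_{<\ell_j}\,z^j$. Then $\dim M=\dim I_d$, and
$h(I_d,n)\le h(M,n)$ for all $n$.
\end{Pro}

\begin{proof}
The sum of the $\ell_j$ telescopes to $\dim I_d$. Take $\gamma\in k[x]_{<r}$
general, so that in particular $\gamma(0)\ne0$, and set $z=\gamma y-\delta$.
Then $(x,y)\mapsto(x,z)$ is an isomorphism where $\gamma\neq 0$, and
$y=(z+\delta)/\gamma$ shows that $k[x,y]\subset R=k[x,z]_{(x,z)}$.

Fix $j$ with $\ell_j>0$ and put $m=d-jr$, so $m\ge e$. The monomials of $I_m$
divisible by $x^r$ span $x^rI_{m-r}$. The remaining ones are therefore
$\ell_j$ in number, and they span
\[
 \bigoplus_{\alpha=0}^m y^{m-\alpha}\,k[x]_{<b_\alpha},\qquad
 b_\alpha=\min\{\alpha+1,\ m-e+1,\ r\}.
\]
Modulo $z$ we have $y=\delta/\gamma$, so this space becomes $\gamma^{-m}W$,
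with $W$ as in lemma \ref{lem:curve} and $N=\ell_j$. Hence for every
$i<\ell_j$ there is $g_{ij}\in I_{d-jr}$ with
\[
 g_{ij}\equiv x^i \mod (x^{\ell_j},z)R .
\]
As $z$ is a polynomial of degree $r$ in $x,y$, the products $f_{ij}=z^jg_{ij}$
belong to $I_d$. Their lowest terms (first in $z$, then in $x$) are the
distinct monomials $x^iz^j$, so they are linearly independent. There are
$\dim I_d$ of them, so they form a basis, and lemma \ref{lem:initial} applies.
\end{proof}

\subsection{Interpolation on trapezoids}\label{sec:trapezoid}

\begin{Pro}\label{pro:trapezoid}
Let $c,\ell\ge0$ be integers and $M=\bigoplus_{j=0}^e k[x]_{<\ell_j}\,z^j$,
where
\[
 \ell_j=\ell+(e-j)c\ \text{ for }j<e,\qquad 0\le\ell_e\le\ell .
\]
Then $(M,c+2\nu)$ is regular for every integer $\nu\ge0$.
\end{Pro}

\begin{proof}
Write $\nu=u+w$, with integers $u,w\ge0$ to be chosen later, and put
\[
 A=\ell-e\nu-w,\qquad B=\ell_e-eu .
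\]
Since $\dim M=e\ell+c\eps+\ell_e$, we have $\dim M-(c+2\nu)\eps=eA+B$. We
claim that
\begin{equation}\label{eq:bound}
 h(M,c+2\nu)\le eA_++B_+ .
\end{equation}

A polynomial $f=\sum f_j(x)z^j$ of degree at most $\mu$ in $z$ is a section of
$\cO(\mu)$ on $\A^1\times\PP^1$, given near $z=\infty$ by
$\sum f_j(x)(1/z)^{\mu-j}$. This section has multiplicity at least $e$
\begin{align*}
 &\text{at }(\xi,0) &&\text{if and only if}\quad
   \ord_\xi f_j\ge e-j\ \text{ for all }j,\\
 &\text{at }(\xi,\infty) &&\text{if and only if}\quad
   \ord_\xi f_j\ge e-\mu+j\ \text{ for all }j.
\end{align*}
All points below are taken with distinct $x$-coordinates.

First regard $M$ as a space of sections of $\cO(e)$. Put $c+\nu$ of the points
on $z=0$ and $u$ of them on $z=\infty$, and let $V\subset M$ be the subspace
they define. The top coefficient $f_e$ of an element of $V$ has $eu$
prescribed zeros, so $V'=\{f\in V\mid f_e=0\}$ has codimension at most $B_+$
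in $V$. Therefore
\[
 h(M,c+2\nu)\le h(V,w)\le h(V',w)+B_+ .
\]
To bound $h(V',w)$, which can be computed on $\A^2$, we may regard $V'$ as a
space of sections of $\cO(e-1)$. Do so, and put the last $w$ points on
$z=\infty$. For each $j<e$, the number of zeros now prescribed for $f_j$,
counted with multiplicity, is
\[
 (e-j)(c+\nu)+ju+(j+1)w=(e-j)c+e\nu+w=\ell_j-A .
\]
So each of these $e$ coefficients lies in a space of dimension $A_+$, and
\eqref{eq:bound} follows.

It remains to choose $w$ so that $A$ and $B$ do not have opposite signs, for
then the right side of \eqref{eq:bound} is $(eA+B)_+$.
\begin{itemize}
\item If $\ell-e\nu<0$, take $w=0$; then $B\le A<0$.
\item If $0\le\ell-e\nu\le\nu$, take $w=\ell-e\nu$; then $A=0$.
\item If $\ell-e\nu>\nu$, take $w=\nu$; then $A>0$ and $B=\ell_e\ge0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:window}]
Put $d'=d-er$. The hypotheses \eqref{eq:window} say that
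\[
 -e-2\le d'-r\le e-1\qquad\text{and}\qquad d'\ge e-1 .
\]
The first of these gives $I_{d'-r}=0$. It also gives $P(d'-r)\le\eps$, because
$P$ is convex and $P(-e-2)=P(e-1)=\eps$.

Set $\ell=P(d')-P(d'-r)$. By \eqref{eq:dimI} and the identity
$P(a)-P(a-r)=ra-r(r-3)/2$, the stairs in proposition \ref{pro:staircase} have
lengths
\[
 \ell_j=\ell+(e-j)r^2\ \text{ for }j<e,\qquad
 \ell_e=P(d')-\eps\le\ell,\qquad
 \ell_j=0\ \text{ for }j>e .
\]
Thus $M$ is a trapezoid as in proposition \ref{pro:trapezoid}, with $c=r^2$.
The assumptions on $n$ mean that $n-1=r^2+2\nu$ for some $\nu\ge0$, so
\[
 h(I_d,n-1)\le h(M,n-1)=\bigl(\dim I_d-(n-1)\eps\bigr)_+
 =\bigl(P(d)-n\eps\bigr)_+ .
\]
Finally, $\dim\cL_d(e^n)+1\le h(I_d,n-1)$, as one sees by putting one of the
$n$ points at infinity on the $x$-axis.
\end{proof}

\begin{Exa}
For $\cL_9(2^{18})$ take $r=3$. The stairs have lengths $(27,18,7)$, and
$u=3$, $w=1$. The points prescribe
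$13\,(2,1,0)+3\,(0,1,2)+(1,2,0)=(27,18,6)$ zeros for $(f_0,f_1,f_2)$. One
dimension is left, so the system consists of a single curve, as expected.
\end{Exa}

\section{Proof of theorem \ref{thm:main}}

What is left is to choose $r$. We use two evident facts. An empty system stays
empty if the degree is lowered or points are added. Independent conditions
stay independent if the degree is raised or points are removed. In particular,
for given $n$ and $e$ only two degrees matter, so that one dense open set of
configurations serves for all $d$.

\begin{Cor}\label{cor:large}
If $d+1\ge e(2e+1)$, then $\cL_d(e^n)$ is regular for every $n$.
\end{Cor}

\begin{proof}
Let $q=\lfloor (d+1)/(e+1)\rfloor$. Since $e(2e+1)=(2e-1)(e+1)+1$, we have
$q\ge 2e-1\ge e$. Moreover
\[
 d+1\ge(q+2)e;
\]
this is the hypothesis if $q=2e-1$, and it follows from $d+1\ge q(e+1)$ if
$q\ge2e$. So \eqref{eq:window} holds both for $r=q$ and for $r=q+1$. Theorem
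\ref{thm:window} now gives regularity for every $n\ge(q+1)^2$: if $n-q$ is odd
use $r=q$, and otherwise $n\ne(q+1)^2$ and we use $r=q+1$.

On the other hand,
\[
 (d+1)(d+2)\ge q(e+1)\bigl((q+2)e+1\bigr)
 =(e+1)\bigl(e(q+1)^2+q-e\bigr),
\]
so $P(d)\ge(q+1)^2\eps$. Hence regularity for $(q+1)^2$ points means that they
impose independent conditions, and then so does any smaller number of points.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By corollary \ref{cor:large} we may assume $d+1\le(2e-1)(e+1)$, and we show
that the system is then empty. It suffices to treat $d+1=(2e-1)(e+1)$ and
$n=4e^2$. Here $d+1\ge2e^2$, so theorem \ref{thm:window} applies with
$r=2e-1$ and the system is regular. Since $d+2=e(2e+1)$, we have
$P(d)=(4e^2-1)\eps<n\eps$, so it is empty.
\end{proof}

We end with the case of a square number of points.

\begin{proof}[Proof of theorem \ref{thm:squares}]
Let $n=s^2$. The case $s=1$ is \eqref{eq:dimI}, and $s\ge2e$ is covered by
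theorem \ref{thm:main}, so assume $2\le s<2e$. Then $(s-2)(e+1)\le se$, and
theorem \ref{thm:window} with $r=s-1$ gives regularity for
\[
 se\le d+1\le s(e+1)-1 .
\]
At the lower end $2P(d)=se(se+1)\le 2n\eps$, so the system is empty there and
in all lower degrees. At the upper end $2P(d)\ge se\cdot s(e+1)=2n\eps$, so
the conditions are independent there and in all higher degrees.
\end{proof}

\end{document}
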